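\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rest}{{\restriction}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Translating closed null sets in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a subset $X$ of a locally compact Polish group has strong
measure zero if and only if $XF$ is null for every closed null set $F$. It has
sharp measure zero if and only if every such $XF$ is contained in a null
$F_\sigma$ set. This extends theorems of Pawlikowski and Zindulka to all
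locally compact Polish groups. We also determine the transitive additivity and
cofinality of the $\sigma$-ideal generated by closed null sets. Under the
Continuum Hypothesis, the first theorem fails in every Polish group that has
an invariant metric and is not locally compact.
\end{abstract}

\section{Introduction}

Let $G$ be a non-discrete locally compact Polish group with identity $e$ and
left Haar measure $\mu$. Write $\N$ for the ideal of null subsets of $G$, and
$\E$ for the ideal of sets covered by countably many closed (equivalently,
compact) null sets. A set $X\subseteq G$
\begin{enumerate}
\item has \emph{strong measure zero} if for every sequence
$\langle W_k:k\in\omega\rangle$ of neighborhoods of $e$ there are $g_k\in G$
with $X\subseteq\bigcup_k g_kW_k$,
\item has \emph{sharp measure zero} if for every such sequence there are
$g_k\in G$ and a partition of $\omega$ into finite sets $D_j$ such that
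$$\forall x\in X\ \forall^\infty j\ \exists k\in D_j\ \ x\in g_kW_k,$$
\item is \emph{$\E$-additive} if $XF\in\E$ for all $F\in\E$,
\item is \emph{meager-additive} if $XM$ is meager for all meager $M$.
\end{enumerate}
The first two are the usual metric notions for a left invariant metric on $G$.

Galvin, Mycielski and Solovay \cite{GMS} proved that $X\subseteq\mathbb R$ has
strong measure zero if and only if $X+M\ne\mathbb R$ for every meager $M$.
Kysiak \cite{Ky} and Fremlin \cite{Fr} extended this to locally compact
groups. There are two theorems of the same kind for $\E$. Pawlikowski
\cite{P2} proved that a set of reals $X$ (in $\mathbb R$ or $2^\omega$) has
strong measure zero if and only if $X+F$ is null for every closed null $F$.
Zindulka \cite{Z1}, answering a question of Nowik and Weiss \cite{NW}, proved
that in $2^\omega$ the properties 2, 3 and 4 are equivalent.

The problem is whether these two theorems also hold in every locally compact
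Polish group. Passing from covers of $X$ to products $XF$ is not difficult;
for $\E$-additivity in such groups see \cite[\S7]{Z3}. The converse is proved
for the reals with the help of independent coordinates, and as far as we know
it has been open for general groups. We settle it in section 3, where we show
that
\begin{align*}
X\text{ has strong measure zero}&\iff\forall F\in\E\ \ XF\in\N,\\
X\text{ has sharp measure zero}&\iff\forall F\in\E\ \ XF\in\E.
\end{align*}
The group need not be abelian or unimodular, and no structure theory is used.
For discrete groups both statements are trivial.

For $\mathcal J\in\{\E,\N\}$ define
\begin{align*}
\add^*(\E,\mathcal J)&=\min\{|\mathcal A|:\mathcal A\subseteq\E\ \&\
\neg\exists B\in\mathcal J\ \forall A\in\mathcal A\ \exists g\ gA\subseteq B\},\\
\cof^*(\E,\mathcal J)&=\min\{|\B|:\B\subseteq\mathcal J\ \&\
\forall A\in\E\ \exists B\in\B\ \exists g\ gA\subseteq B\}.
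\end{align*}
For $\mathcal J=\E$ we write $\add^*(\E)$ and $\cof^*(\E)$. The corresponding
cardinals of the ideal $\M$ of meager subsets of $2^\omega$ are the bounding
number $\mathfrak b$ and the dominating number $\mathfrak d$ (Pawlikowski
\cite{P1}). Cie\'slak \cite{Ci} proved for $G=2^\omega$ that
$\add^*(\E)\le\mathfrak b$ and $\cof^*(\E)\ge\mathfrak d$, and left the exact
values open. In section 4 we show that for every $G$ they are $\add(\M)$ and
$\cof(\M)$.

Section 5 shows that, consistently, local compactness is also necessary for
Pawlikowski's theorem among Polish groups with an invariant metric.

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of
the real space $L^2(\mu)$. For a function $\psi$ on $G$ and $g\in G$ let
$(g\psi)(y)=\psi(g^{-1}y)$. The map $\psi\mapsto g\psi$ is an isometry of
$L^2(\mu)$, and for $\psi\in L^2(\mu)$ the map $g\mapsto g\psi$ is norm
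continuous. Since $G$ is not discrete, $\mu$ has no atoms. If
$s\in\omega^{<\omega}$ is nonempty, $s^-$ is $s$ without its last entry. For
$x,y\in\omega^\omega$ we write $x=^\infty y$ if $x(n)=y(n)$ for infinitely
many $n$, and $x\le^*y$ if $x(n)\le y(n)$ for almost all $n$.

The following known results will be used.

\begin{theorem}[Zindulka \cite{Z2}]\label{zin}
If $G$ admits a two-sided invariant metric, then a subset of $G$ is
meager-additive if and only if it has sharp measure zero. \qed
\end{theorem}

\begin{theorem}[Bartoszy\'nski \cite{Ba}, Miller \cite{Mi}; see \cite{BJ}]
\label{known}\leavevmode
\begin{enumerate}
\item $\cov(\M)$ is the least size of a set $P\subseteq\omega^\omega$ for
which no $y$ satisfies $x=^\infty y$ for all $x\in P$.
\item $\non(\M)$ is the least size of a set $P\subseteq\omega^\omega$ such
that every $x$ satisfies $x=^\infty y$ for some $y\in P$.
\item $\add(\M)=\min\{\mathfrak b,\cov(\M)\}$ and
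$\cof(\M)=\max\{\mathfrak d,\non(\M)\}$. \qed
\end{enumerate}
\end{theorem}

\section{Combinatorics}

Here we construct singular measures with the property that a null set can
have positive measure for only a few of their translates.

For $n\ge1$ put $L_n=2n\cdot16^n$, and let $V_n$ be an arbitrary neighborhood
of $e$. We say that a set $S\subseteq G\times\omega^n$ \emph{catches} a pair
$(g,f)\in G\times\omega^\omega$ if there is $h$ such that $(h,f\rest n)\in S$
and $g\in hV_n$. The point of the next theorem is that $L_n$ does not depend
on the neighborhoods.

\begin{theorem}\label{main}
For every sequence $\langle V_n:n\ge1\rangle$ there are nonzero finite Borel
measures $\nu_f$, $f\in\omega^\omega$, with compact null supports and with the
following property. For every Borel null set $N$ there are sets
$S_n\subseteq G\times\omega^n$ with $|S_n|\le L_n$ such that for all $g$ and
$f$,
$$\nu_f(g^{-1}N)>0\ \Longrightarrow\ \exists^\infty n\ \
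S_n\text{ catches }(g,f).$$
If $N$ is also $\sigma$-compact, then the $S_n$ can be chosen together with
numbers $0=n_0<n_1<\cdots$ so that for all $g$ and $f$,
$$\nu_f(g^{-1}N)>0\ \Longrightarrow\ \forall^\infty j\ \exists
n\in(n_j,n_{j+1}]\ \ S_n\text{ catches }(g,f).$$
\end{theorem}

The supports are obtained by repeated halving. A small set which covers one of
them must gain density at some step, and at each step it can do so for only a
few of the available halves, provided these are independent. This technique is
due to Bartoszy\'nski and Shelah \cite[\S2]{BS}, who used it for the
coordinates of $2^\omega$. In $G$ we need halves which stay almost independent
under all translations at once. They are supplied by Lemma \ref{split}.

The counting is done by a standard form of Bessel's inequality. A similar
count produces slaloms in \cite{R}.

\begin{lemma}\label{bessel}
Let $\delta>0$ and let $u,v_1,\dots,v_m\in L^2(\mu)$ have norm at most $1$. If
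$\ip u{v_i}\ge\delta$ for all $i$ and $\ip{v_i}{v_j}\le\delta^2/2$ for $i<j$,
then $m\le2/\delta^2$.
\end{lemma}

\begin{proof}
We have $m^2\delta^2\le\ip u{\sum_iv_i}^2\le\|\sum_iv_i\|^2\le
m+m^2\delta^2/2$.
\end{proof}

\begin{lemma}\label{split}
Let $B\subseteq G$ be compact, let $V$ be a neighborhood of $e$, let $\eta>0$,
and let $\Psi$ be a finite set of bounded Borel functions with compact
support. There is a compact $A\subseteq B$ such that $\varphi=2\cdot1_A-1_B$
satisfies
\begin{enumerate}
\item $|\ip\varphi{g\psi}|\le\eta$ for all $g\in G$ and $\psi\in\Psi$,
\item $|\ip\varphi{g\varphi}|\le\eta$ for all $g\in G\setminus V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[$(*)$] Let $P\subseteq B$ be Borel, let $\theta>0$, and let $\Psi'$ be a
finite set of bounded Borel functions with compact support. There is a Borel
function $r$ with $|r|=1_P$ such that $|\ip r{g\psi}|\le\theta$ for all
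$g\in G$ and $\psi\in\Psi'$.
\end{itemize}
As $\mu$ has no atoms, we can halve $P$ repeatedly and obtain Rademacher
functions on $P$. They are pairwise orthogonal and have absolute value $1_P$.
So they tend to $0$ weakly, and hence uniformly on every norm compact subset
of $L^2(\mu)$. Let $K$ be a compact set containing the supports of the members
of $\Psi'$. The set $\{g\psi:g\in BK^{-1},\ \psi\in\Psi'\}$ is norm compact,
and for $g\notin BK^{-1}$ the function $g\psi$ vanishes on $B$. Thus any
sufficiently late Rademacher function satisfies $(*)$.

Take an open $W\ni e$ with $WW^{-1}\subseteq V$ and cover $B$ by finitely many
right translates of $W$. This gives a partition of $B$ into Borel sets
$P_1,\dots,P_m$ with $P_iP_i^{-1}\subseteq V$. Let $\theta=\eta/(2m^2)$.
Choose $r_1,\dots,r_m$ one after another, getting $r_i$ from $(*)$ with
$P=P_i$ and $\Psi'=\Psi\cup\{r_1,\dots,r_{i-1}\}$. Let $r=\sum_ir_i$. Then
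$|r|=1_B$, and $|\ip r{g\psi}|\le m\theta\le\eta/2$ for all $g\in G$ and
$\psi\in\Psi$.

Suppose that $g\notin V$. Then $P_i\cap gP_i=\emptyset$, so
$\ip{r_i}{gr_i}=0$. For $j<i$ the choice of $r_i$ gives
$$|\ip{r_i}{gr_j}|\le\theta\quad\text{and}\quad
|\ip{r_j}{gr_i}|=|\ip{r_i}{g^{-1}r_j}|\le\theta .$$
Hence $|\ip r{gr}|\le m^2\theta=\eta/2$.

By regularity there are compact sets $A\subseteq\{y:r(y)=1\}$ for which
$\|\varphi-r\|$ is arbitrarily small. Replacing $r$ by $\varphi$ changes the
inner products in 1 by at most $\|\varphi-r\|\,\|\psi\|$, and those in 2 by at
most $2\|\varphi-r\|\,\mu(B)^{1/2}$. These bounds do not depend on $g$, so a
suitable $A$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $G$ is second countable and locally compact, there are continuous
functions $u_i:G\to[0,1]$, $i\in\omega$, with compact support, such that
whenever $K\subseteq U$ with $K$ compact and $U$ open, we have
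$1_K\le u_i\le1_U$ for some $i$. Fix a compact set $F_\emptyset$ of positive
measure, and rescale $\mu$ so that $\mu(F_\emptyset)=1$. Put
$$\delta_n=4^{-n}\quad\text{and}\quad\eta_n=\delta_n^2/2 .$$

For nonempty $s\in\omega^{<\omega}$ we choose compact sets
$F_s\subseteq F_{s^-}$ so that the functions
$\varphi_s=2\cdot1_{F_s}-1_{F_{s^-}}$ satisfy the following, for all $n\ge1$,
$s,t\in\omega^n$ and $g,h\in G$:
\begin{itemize}
\item[(a)] $|\int\varphi_s\,d\mu|\le\eta_n$,
\item[(b)] $|\ip{h\varphi_s}{g\varphi_t}|\le\eta_n$, unless $s=t$ and
$g\in hV_n$,
\item[(c)] $|\ip{u_i}{g\varphi_s}|\le\eta_n$ for $i<n$.
\end{itemize}
To do this, list the nonempty sequences in order type $\omega$, each after its
nonempty proper initial segments. When $s\in\omega^n$ is reached, apply Lemma
\ref{split} with $B=F_{s^-}$, $V=V_n$ and $\eta=\eta_n$. Let $\Psi$ consist of
$1_B$, of $u_0,\dots,u_{n-1}$, and of the finitely many $\varphi_t$ defined so
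far. Then (a)--(c) follow from the invariance of the inner product under
translations. Note also that $\|\varphi_s\|\le1$.

Let $\rho_s=2^{|s|}\cdot1_{F_s}$. For $s\in\omega^n$, $n\ge1$, we have
\begin{equation}\label{tele}
\rho_s-\rho_{s^-}=2^{n-1}\varphi_s .
\end{equation}
By (a),
$$\Bigl|\int\rho_s\,d\mu-1\Bigr|\le\sum_{n\ge1}2^{n-1}\eta_n<\frac12 .$$
For $f\in\omega^\omega$ the measures $\rho_{f\rest k}\,d\mu$, $k\in\omega$,
live on the compact metrizable space $F_\emptyset$. Let $\nu_f$ be the weak
limit of a subsequence of them. Its total mass is at least $1/2$. Its support
lies in $\bigcap_kF_{f\rest k}$, and this compact set is null because
$\mu(F_{f\rest k})\le2^{1-k}$.

Let $u:G\to[0,1]$ be Borel with $\int u\,d\mu\le1$, so that $\|u\|\le1$. For
$n\ge1$ define
$$Z_n(u)=\{(g,s)\in G\times\omega^n:\ip u{g\varphi_s}\ge\delta_n\}.$$
Choose elements $(h_1,s_1),(h_2,s_2),\dots$ of $Z_n(u)$ for as long as
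possible, subject to the condition that for $i<j$ either $s_i\ne s_j$ or
$h_j\notin h_iV_n$. By (b) and Lemma \ref{bessel} we stop after at most
$2\cdot16^n$ steps. The set $S_n(u)$ of chosen elements therefore satisfies
\begin{equation}\label{catch}
|S_n(u)|\le2\cdot16^n,\qquad
(g,f\rest n)\in Z_n(u)\ \Longrightarrow\ S_n(u)\text{ catches }(g,f).
\end{equation}

\begin{lemma}\label{gain}
Let $m\in\omega$, and let $u:G\to[0,1]$ be lower semicontinuous with
$\int u\,d\mu\le4^{-m}$. If $\int u(gy)\,d\nu_f(y)>2^{1-m}$, then
$(g,f\rest n)\in Z_n(u)$ for some $n>m$.
\end{lemma}

\begin{proof}
We have $\ip u{g\rho_{f\rest k}}=\int u(gy)\rho_{f\rest k}(y)\,d\mu(y)$. By
weak convergence and lower semicontinuity, this exceeds $2^{1-m}$ for some
$k>m$. If the conclusion failed, (\ref{tele}) would give
\begin{align*}
\ip u{g\rho_{f\rest k}}
&=\ip u{g\rho_{f\rest m}}+\sum_{m<n\le k}2^{n-1}\ip u{g\varphi_{f\rest n}}\\
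&\le2^m4^{-m}+\sum_{n>m}2^{n-1}4^{-n}=2^{-m}+2^{-m-1}<2^{1-m}.\qedhere
\end{align*}
\end{proof}

Now let $N$ be a Borel null set. Choose open sets $U_m\supseteq N$ with
$\mu(U_m)\le4^{-m}$, and put
$$S_n=\bigcup_{m<n}S_n(1_{U_m}).$$
Then $|S_n|\le L_n$. If $\nu_f(g^{-1}N)>0$, then $\nu_f(g^{-1}U_m)>2^{1-m}$
for almost all $m$. For each such $m$, Lemma \ref{gain} and (\ref{catch}) give
an $n>m$ such that $S_n$ catches $(g,f)$. This proves the first assertion.

For the second, let $N$ be the union of an increasing sequence of compact null
sets $E_j$. Let $n_0=0$. Given $n_j$, choose $i(j)$ such that
$$u_{i(j)}\ge1_{E_j}\quad\text{and}\quad\int u_{i(j)}\,d\mu\le4^{-n_j}.$$
Then choose $n_{j+1}>\max\{n_j,i(j)\}$, and put $S_n=S_n(u_{i(j)})$ for
$n\in(n_j,n_{j+1}]$.

Suppose that $\nu_f(g^{-1}N)>0$. For almost all $j$,
$$\int u_{i(j)}(gy)\,d\nu_f(y)\ge\nu_f(g^{-1}E_j)>2^{1-n_j}.$$
For such $j$, Lemma \ref{gain} gives $n>n_j$ with
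$(g,f\rest n)\in Z_n(u_{i(j)})$. By (c) the set $Z_n(u_{i(j)})$ is empty when
$n>i(j)$, because $\eta_n<\delta_n$. Hence $n\in(n_j,n_{j+1}]$, and $S_n$
catches $(g,f)$ by (\ref{catch}).
\end{proof}

\section{Covers from closed null sets}

We can now prove the two main theorems. Each includes a condition on singular
measures which is formally weaker than the condition on products.

\begin{theorem}\label{smz}
For $X\subseteq G$ the following are equivalent:
\begin{enumerate}
\item $X$ has strong measure zero,
\item $XF\in\N$ for every $F\in\E$,
\item $FX\in\N$ for every $F\in\E$,
\item for every nonzero finite Borel measure $\nu$ singular to $\mu$ there is
a Borel null set $N$ such that $\nu(x^{-1}N)>0$ for all $x\in X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
For $X\subseteq G$ the following are equivalent:
\begin{enumerate}
\item $X$ has sharp measure zero,
\item $XF\in\E$ for every $F\in\E$,
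\item $FX\in\E$ for every $F\in\E$,
\item for every nonzero finite Borel measure $\nu$ singular to $\mu$ there is
a $\sigma$-compact null set $N$ such that $\nu(x^{-1}N)>0$ for all $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the two theorems together.

\medskip\noindent
$(1)\Rightarrow(2),(3)$. This is the familiar direction. Since $\N$ and $\E$
are $\sigma$-ideals and (1) passes to subsets, we may assume that $F$ is
compact and that $X$ lies in a compact set $K$. For $g\in G$ and a compact
neighborhood $W$ of $e$ define the compact set
$$H(g,W)=(gW\cap K)F\ \cup\ F(gW\cap K).$$
For every $\varepsilon>0$ there is $W$ with $\mu(H(g,W))<\varepsilon$ for all
$g$. Indeed, for $x\in K$ the set $xF\cup Fx$ is compact and null, so $x$ has
an open neighborhood $O_x$ with $\mu(O_xF\cup FO_x)<\varepsilon$. Fix a left
invariant metric, and take $W$ whose diameter is less than a Lebesgue number
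of the cover $\{O_x:x\in K\}$ of $K$.

Given $\varepsilon>0$, choose $W_k$ in this way for $\varepsilon2^{-k}$. If
$X\subseteq\bigcup_kg_kW_k$, then $XF\cup FX$ is contained in
$\bigcup_kH(g_k,W_k)$, which has measure at most $2\varepsilon$. This settles
the case of strong measure zero.

If $X$ has sharp measure zero, take $g_k$ and $D_j$ as in the definition. The
sets $H_j=\bigcup_{k\in D_j}H(g_k,W_k)$ are compact and $\mu(H_j)\to0$. So
$$XF\cup FX\subseteq\bigcup_m\bigcap_{j\ge m}H_j\in\E .$$

\medskip\noindent
$(2)\Rightarrow(4)$. By regularity there is a compact null set $F$ with
$\nu(F)>0$. Let $N$ be a Borel, respectively $\sigma$-compact, null set
containing $XF$. Then $F\subseteq x^{-1}N$ for all $x\in X$.

\medskip\noindent
$(4)\Rightarrow(1)$. Let neighborhoods $W_k$ of $e$ be given. Partition
$\omega$ into consecutive intervals $I_n$, $n\ge1$, with $|I_n|=L_n$. Apply
Theorem \ref{main} to $V_n=\bigcap_{k\in I_n}W_k$, and fix any
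$f\in\omega^\omega$. Let $N$ be given by (4) for $\nu=\nu_f$, and let $S_n$ be
given by Theorem \ref{main} for $N$.

Choose $g_k$, $k\in I_n$, so that they include the first coordinates of all
members of $S_n$. If $S_n$ catches $(x,f)$, then $x\in g_kW_k$ for some
$k\in I_n$. Thus $X\subseteq\bigcup_kg_kW_k$. If $N$ is $\sigma$-compact, use
the second assertion of Theorem \ref{main}. The sets
$$D_j=\bigcup\{I_n:n_j<n\le n_{j+1}\}$$
then form the partition required for sharp measure zero.

\medskip\noindent
$(3)\Rightarrow(2)$. Inversion preserves $\N$ and $\E$. So if $X$ satisfies
(3), then $X^{-1}$ satisfies (2). By the implications already proved, $X^{-1}$
satisfies (3). Inverting again, $X$ satisfies (2).
\end{proof}

Theorems \ref{sharp} and \ref{zin} together give:

\begin{corollary}
If $G$ admits a two-sided invariant metric, in particular if $G$ is abelian or
compact, then a subset of $G$ is $\E$-additive if and only if it is
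meager-additive. \qed
\end{corollary}

\section{Cardinals $\add^*(\E)$ and $\cof^*(\E)$}

For $G=2^\omega$ and without translations, the following equalities are due to
Bartoszy\'nski and Shelah \cite{BS}, who completed results of Miller
\cite{Mi}. We show that allowing translations does not change the values.

\begin{theorem}\label{card}\leavevmode
\begin{enumerate}
\item $\add^*(\E,\N)=\cov(\M)$ and $\cof^*(\E,\N)=\non(\M)$,
\item $\add^*(\E)=\add(\M)$ and $\cof^*(\E)=\cof(\M)$.
\end{enumerate}
\end{theorem}

In section 3 we fixed $f$ and located $g$. Now we ignore $g$ and locate $f$.

\begin{lemma}\label{code}
There are compact null sets $K_x\subseteq G$, $x\in\omega^\omega$, such that
\begin{enumerate}
\item for every $N\in\N$ there is $y_N\in\omega^\omega$ such that
$x=^\infty y_N$ whenever $N$ contains a left translate of $K_x$,
\item for every $N\in\E$ there is $z_N\in\omega^\omega$ such that $x\le^*z_N$
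whenever $N$ contains a left translate of $K_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{main} with $V_n=G$. Let $I_n$, $n\ge1$, be consecutive
intervals of length $L_n$ as before, and fix bijections
$c_n:\omega\to\omega^{I_n}$. For $x\in\omega^\omega$ define
$\hat x\in\omega^\omega$ by $c_n(\hat x(n-1))=x\rest I_n$. Let $K_x$ be the
support of $\nu_{\hat x}$.

By enlarging $N$ we may assume that it is Borel in 1 and $\sigma$-compact in
2. Take $S_n$ from the corresponding assertion of Theorem \ref{main}, and let
$T_n\subseteq\omega^n$ be the projection of $S_n$. Note that $gK_x\subseteq N$
implies $\nu_{\hat x}(g^{-1}N)>0$.

\medskip\noindent
(1) Since $|T_n|\le|I_n|$, we can define $y_N\rest I_n$ so that for each
$s\in T_n$ it agrees with $c_n(s(n-1))$ at some point. If $gK_x\subseteq N$,
then $\hat x\rest n\in T_n$ for infinitely many $n$. For each such $n$, the
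functions $x$ and $y_N$ agree at a point of $I_n$.

\medskip\noindent
(2) For $k\in I_p$ with $p\in(n_{j-1},n_j]$, $j\ge1$, let $z_N(k)$ be an upper
bound of the finite set
$$\{c_p(s(p-1))(k):s\in T_n,\ n_j<n\le n_{j+1}\}.$$
If $gK_x\subseteq N$, then for almost all $j$ there is $n\in(n_j,n_{j+1}]$
with $\hat x\rest n\in T_n$. So for almost all $k$ the value $x(k)$ belongs to
the set above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{card}]
Let $P\subseteq\omega^\omega$. If one $N\in\N$ contains a translate of each
$K_x$, $x\in P$, then $x=^\infty y_N$ for all $x\in P$. If also $N\in\E$, then
$z_N$ bounds $P$. By Theorem \ref{known},
$$\add^*(\E,\N)\le\cov(\M)\quad\text{and}\quad\add^*(\E)\le\add(\M).$$
If $\B$ witnesses $\cof^*(\E,\N)$ or $\cof^*(\E)$, then every $x$ satisfies
$x=^\infty y_N$ for some $N\in\B$. In the second case $\{z_N:N\in\B\}$ is
moreover dominating. Hence
$$\cof^*(\E,\N)\ge\non(\M)\quad\text{and}\quad\cof^*(\E)\ge\cof(\M).$$

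The reverse inequalities need no translations, and we follow Miller's
argument. Fix a countable base of $G$ consisting of relatively compact sets.
For each $n$, let $\langle O^n_i:i\in\omega\rangle$ list the finite unions of
basic sets whose closure has measure less than $2^{-n}$. For
$y,z\in\omega^\omega$ put
$$N_y=\bigcap_m\bigcup_{n\ge m}O^n_{y(n)}\in\N,\qquad
E_{y,z}=\bigcup_k\bigcap_{m\ge k}\ \bigcup_{m\le n\le z(m)}
\overline{O^n_{y(n)}}\in\E .$$
Given $A\in\E$, cover $A$ by an increasing sequence of compact null sets
$A_n$, and choose $x_A(n)$ with $A_n\subseteq O^n_{x_A(n)}$. If
$x_A=^\infty y$, then $A\subseteq N_y$. In that case let $w_{A,y}(m)$ be the
least $n\ge m$ with $x_A(n)=y(n)$. If $w_{A,y}\le^*z$, then
$A\subseteq E_{y,z}$.

For fewer than $\cov(\M)$ sets $A$ a single $y$ works, and if there are also
fewer than $\mathfrak b$ of them, then a single $z$ works. Dually, $\non(\M)$
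functions $y$ and $\mathfrak d$ functions $z$ suffice for all $A\in\E$. By
Theorem \ref{known} this gives the four remaining inequalities.
\end{proof}

\section{Consistency results}

In this section $G$ is a Polish group which is \emph{not} locally compact and
which has a compatible two-sided invariant metric $d$. Such a metric is
complete. A subset of a Polish group is \emph{Haar null} (Christensen
\cite{Ch}) if it lies in a Borel set $F$ for which some Borel probability
measure $\nu$ satisfies $\nu(aFb)=0$ for all $a,b$. In a locally compact group
these are exactly the sets of Haar measure zero.

\begin{theorem}\label{fail}
Assume $\cov(\M)=\mathfrak c$. There are a closed Haar null set
$F\subseteq G$ and a strong measure zero set $X\subseteq G$ such that $XF=G$.
\end{theorem}

For a meager set $F$, the consistency of this conclusion is due to Hru\v s\'ak,
Wohofsky and Zindulka \cite{HWZ} when $G=\mathbb Z^\omega$, and to Hru\v s\'ak
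and Zapletal \cite{HZ} for all groups as above. We follow their scheme. What
we add is that $F$ can be made Haar null.

Let $B(x,r)$ denote the closed ball. A set is \emph{$r$-separated} if its
distinct points are at distance at least $r$. Since $G$ contains a Cantor set,
we can fix an atomless Borel probability measure $\nu$ with compact support
$Q$.

\begin{lemma}\label{thin}
Let $r,\varepsilon>0$. If $\rho>0$ is small enough, then for every
$r$-separated $D\subseteq G$ and all $a,b\in G$,
$$\nu\Bigl(\bigcup_{x\in D}aB(x,\rho)b\Bigr)\le\varepsilon .$$
\end{lemma}

\begin{proof}
We have $aB(x,\rho)b=B(axb,\rho)$, and $aDb$ is $r$-separated. Let $p$ be the
largest size of an $r/3$-separated subset of $Q$. If $\rho\le r/3$, at most
$p$ of these balls meet $Q$. If $\rho$ is small enough, every ball of radius
$\rho$ has $\nu$-measure at most $\varepsilon/p$.
\end{proof}

\begin{lemma}\label{anti}
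There is a nonempty closed Haar null set $F$ with the following property. For
every sequence of positive numbers $\varepsilon_n$ there are $g_n\in G$ such
that, with $O=\bigcup_n\{x:d(x,g_n)<\varepsilon_n\}$, the set
$\{y\in F:ty^{-1}\in O\}$ is dense and open in $F$ for every $t\in G$.
\end{lemma}

\begin{proof}
We define countable discrete families $\B_n$ of closed balls of radius at most
$2^{-n}$. Let $\B_0=\{B(e,1)\}$. Given $\B_n$, choose positive numbers
$\gamma_{B,k}$, for $B\in\B_n$ and $k\ge1$, with sum at most $2^{-n}$.

Let $B=B(c,R)\in\B_n$. No ball of $G$ is totally bounded. So for some positive
$\delta_B\le R/4$ there is an infinite $6\delta_B$-separated set
$\{c_{B,k}:k\ge1\}\subseteq B(c,R/2)$, listed without repetitions. Let
$D_{B,k}$ be a maximal $1/k$-separated subset of $B(c_{B,k},\delta_B)$. Choose
$$0<\rho_{B,k}\le\min\{\delta_B,\ 1/(3k),\ 2^{-n-1}\}$$
as in Lemma \ref{thin} for $r=1/k$ and $\varepsilon=\gamma_{B,k}$. The
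\emph{successors} of $B$ are the balls $B(x,\rho_{B,k})$ with $k\ge1$ and
$x\in D_{B,k}$. They are contained in $B$. Two of them are at distance at
least $2\delta_B$ if they have different $k$, and at least $1/(3k)$ if they
have the same $k$. Hence the family $\B_{n+1}$ of all successors of members of
$\B_n$ is discrete.

The set $F=\bigcap_n\bigcup\B_n$ is closed. It is Haar null, since
$\nu(aFb)\le2^{-n}$ for all $a,b$ and $n$. Let $\B=\bigcup_n\B_n$. By
completeness every ball in $\B$ meets $F$. Also, every nonempty relatively
open subset of $F$ contains $F\cap B$ for some $B\in\B$. By the maximality of
$D_{B,k}$,
\begin{equation}\label{near}
\forall v\in B(c_{B,k},\delta_B)\ \exists y\in F\cap B\ \ d(v,y)<2/k .
\end{equation}

Now let the numbers $\varepsilon_n$ be given. Let $(B_n,q_n)$, $n\in\omega$,
list all pairs consisting of a ball from $\B$ and a point from a fixed
countable dense subset of $G$. Choose $k_n$ with $2/k_n<\varepsilon_n$, and
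put $c_n=c_{B_n,k_n}$ and $g_n=q_nc_n^{-1}$.

Fix $t\in G$ and $B\in\B$. There is $n$ with $B_n=B$ and
$d(t,q_n)\le\delta_B$. Then $d(g_n^{-1}t,c_n)=d(t,q_n)\le\delta_B$. By
(\ref{near}) there is $y\in F\cap B$ such that
$$d(ty^{-1},g_n)=d(g_n^{-1}t,y)<2/k_n<\varepsilon_n .$$
So $\{y\in F:ty^{-1}\in O\}$ is dense in $F$. It is clearly open in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Take $F$ from Lemma \ref{anti}. Enumerate $G$ as
$\{t_\alpha:\alpha<\mathfrak c\}$, and the sequences of positive numbers as
$\{\varepsilon^\alpha:\alpha<\mathfrak c\}$. Let $O_\alpha$ be the open set
given by the lemma for $\langle\varepsilon^\alpha_{2n}:n\in\omega\rangle$.

Fewer than $\cov(\M)$ dense open subsets of the Polish space $F$ have a common
point. So for each $\alpha$ there is $y_\alpha\in F$ such that
$$x_\alpha=t_\alpha y_\alpha^{-1}\in\bigcap_{\beta\le\alpha}O_\beta .$$
Let $X=\{x_\alpha:\alpha<\mathfrak c\}$. Then $XF=G$.

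For every $\beta$ the set $X\setminus O_\beta$ has size less than $\cov(\M)$.
Fix a dense sequence $\langle p_i:i\in\omega\rangle$ in $G$, and assign to
each $x\in X\setminus O_\beta$ a function $i_x\in\omega^\omega$ with
$d(x,p_{i_x(n)})<\varepsilon^\beta_{2n+1}$ for all $n$. By Theorem \ref{known}
there is $i\in\omega^\omega$ with $i_x=^\infty i$ for all these $x$. Thus the
balls $B(p_{i(n)},\varepsilon^\beta_{2n+1})$ cover $X\setminus O_\beta$.
Together with the balls forming $O_\beta$, they give a cover of $X$ by balls
of radii $\varepsilon^\beta_n$, $n\in\omega$. Hence $X$ has strong measure
zero.
\end{proof}

Combining Theorems \ref{smz} and \ref{fail} we obtain:

\begin{corollary}
Assume $\cov(\M)=\mathfrak c$, for instance the Continuum Hypothesis. For a
Polish group with a two-sided invariant metric the following are equivalent:
\begin{enumerate}
\item the group is locally compact,
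\item a set $X$ has strong measure zero if and only if $XF$ is Haar null for
every closed Haar null set $F$. \qed
\end{enumerate}
\end{corollary}

Theorem \ref{fail} needs some hypothesis beyond ZFC. Under the Borel
Conjecture every strong measure zero subset of a separable metric space is
countable (Carlson \cite{Ca}), and then $XF$ is Haar null.

\begin{thebibliography}{HWZ}

\bibitem[Ba]{Ba} T. Bartoszy\'nski, \emph{Combinatorial aspects of measure and
category}, Fund. Math. 127 (1987), 225--239.

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem[BS]{BS} T. Bartoszy\'nski and S. Shelah, \emph{Closed measure zero
sets}, Ann. Pure Appl. Logic 58 (1992), 93--110.

\bibitem[Ca]{Ca} T. J. Carlson, \emph{Strong measure zero and strongly meager
sets}, Proc. Amer. Math. Soc. 118 (1993), 577--586.

\bibitem[Ch]{Ch} J. P. R. Christensen, \emph{On sets of Haar measure zero in
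abelian Polish groups}, Israel J. Math. 13 (1972), 255--260.

\bibitem[Ci]{Ci} A. Cie\'slak, \emph{Combinatorics of translations of meager
and closed measure zero sets}, arXiv:2609.28669.

\bibitem[Fr]{Fr} D. H. Fremlin, \emph{Measure Theory}, vol. 5, Torres Fremlin,
2008, \S534.

\bibitem[GMS]{GMS} F. Galvin, J. Mycielski and R. M. Solovay, \emph{Strong
measure zero and infinite games}, Arch. Math. Logic 56 (2017), 725--732.

\bibitem[HWZ]{HWZ} M. Hru\v s\'ak, W. Wohofsky and O. Zindulka, \emph{Strong
measure zero in separable metric spaces and Polish groups}, Arch. Math. Logic
55 (2016), 105--131.

\bibitem[HZ]{HZ} M. Hru\v s\'ak and J. Zapletal, \emph{Strong measure zero
sets in Polish groups}, Illinois J. Math. 60 (2016), 751--760.

\bibitem[Ky]{Ky} M. Kysiak, \emph{On Erd\H os--Sierpi\'nski duality between
Lebesgue measure and Baire category} (in Polish), Master's thesis, University
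of Warsaw, 2000.

\bibitem[Mi]{Mi} A. W. Miller, \emph{Some properties of measure and category},
Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem[NW]{NW} A. Nowik and T. Weiss, \emph{On the Ramseyan properties of
some special subsets of $2^\omega$ and their algebraic sums}, J. Symbolic
Logic 67 (2002), 547--556.

\bibitem[P1]{P1} J. Pawlikowski, \emph{Powers of transitive bases of measure
and category}, Proc. Amer. Math. Soc. 93 (1985), 719--729.

\bibitem[P2]{P2} J. Pawlikowski, \emph{A characterization of strong measure
zero sets}, Israel J. Math. 93 (1996), 171--183.

\bibitem[R]{R} V. de Oliveira Rodrigues, \emph{Determining the rearrangement
number}, arXiv:2607.18726.

\bibitem[Z1]{Z1} O. Zindulka, \emph{Strong measure zero and meager-additive
sets through the prism of fractal measures}, Comment. Math. Univ. Carolin. 60
(2019), 131--155.

\bibitem[Z2]{Z2} O. Zindulka, \emph{Meager-additive sets in topological
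groups}, J. Symbolic Logic 87 (2022), 1046--1064.

\bibitem[Z3]{Z3} O. Zindulka, \emph{Null-additive sets and packing measures},
arXiv:2610.05283.

\end{thebibliography}

\end{document}
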